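\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sEnd}{\mathcal E\kern-0.25ex\mathit{nd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
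\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\def\p#1{{\mathbb P^{#1}}}

\title[Size and rank of Steiner representations]{The size and the rank of Steiner representations of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\p{n+1}$ be a complex hypersurface defined by a form $f$ of degree $d$. For $n=3$ we construct a Steiner bundle $\cF$ of rank $d^2+5d$ on $\p4$, depending only on $d$, such that $f^6$ is the determinant of a symmetric morphism $\cF(-1)\to\cF^\vee$ for every $f$. No Steiner representation of the general threefold has size smaller than $d^2/17$, so this order of growth is optimal. For $n\ge4$ we bound the rank of instanton bundles on $X$ from below and we address a question of Antonelli and Casnati. Apart from finitely many degrees, neither the general hypersurface in $\p5$ nor any smooth hypersurface in $\p6$ is Steiner pfaffian. In higher dimension no smooth hypersurface of degree $d\ge2$ is Steiner pfaffian.
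\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\p{n+1}$ be a complex hypersurface of dimension $n\ge2$, defined by a form $f$ of degree $d\ge2$. By a theorem of Backelin and Herzog \cite{Ba--He}, $X$ supports an Ulrich sheaf, hence some power $f^r$ is the determinant of a matrix of linear forms. Their matrix is very large. Its size is $d^{c-1}$ when $f$ is a sum of $c$ products of linear forms (see \cite[Theorem 2.1]{B--E--S}), and for the general $f$ the number $c$ grows at least like $d^n$. Moreover, a count of parameters shows that no construction can keep $r$ bounded as $d$ grows.

In \cite{An--Ca2} Antonelli and Casnati proposed to lower $r$ by replacing trivial bundles with Steiner bundles. A vector bundle $\cF$ of rank $\rho$ on $\p{n+1}$ is \emph{Steiner} if there is an exact sequence
\begin{equation}\label{seqSteiner}
0\longrightarrow\cO_{\p{n+1}}(-1)^{\oplus k}\longrightarrow\cO_{\p{n+1}}^{\oplus(\rho+k)}\longrightarrow\cF\longrightarrow0 .
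\end{equation}
In this case $k=c_1(\cF)=h^n\big(\cF(-n-1)\big)$.

\begin{definition}[see \cite{An--Ca2}]
A \emph{Steiner $r$--representation} of $X$ is a morphism $\varphi\colon\cG(-1)\to\cF^\vee$ with $\det(\varphi)=f^r$ up to a non--zero constant, where $r\ge1$ and $\cG$, $\cF$ are Steiner bundles with the same rank $\rho$ and the same first Chern class $k$. We call $r$ its \emph{rank}, $\rho$ its \emph{size} and $k$ its \emph{quantum number}.

We say that $X$ is \emph{Steiner pfaffian} if there is such a morphism with $\cG=\cF$ which is skew--symmetric and satisfies $\pf(\varphi)=f$.
\end{definition}

Comparing degrees we find $\rho=rd+2k$. Matrices of linear forms correspond to $k=0$, and for arbitrary $k$ the role of Ulrich sheaves is played by the $h$--instanton sheaves of \cite{An--Ca1}.

The proposal works for surfaces: every smooth surface in $\p3$ is Steiner pfaffian, with size $O(d^3)$ (see \cite[Proposition 6.2]{An--Ca2}). Much less is known for $n\ge3$. The general threefold in $\p4$ is a linear pfaffian exactly when $d\le5$ (see \cite{Bea}), and the further examples in \cite{An--Ca2} have degree at most $4$. Cubic fourfolds are studied in \cite{C--F--G}, and bundles of small regularity on very general hypersurfaces in \cite{Reg}. For the general threefold of large degree we know of no published Steiner representation of bounded rank or of polynomial size.

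Section \ref{sGeneral} contains the notation and some preliminary facts. In Section \ref{sThreefold} we prove our main result, which provides both for every threefold in $\p4$, whatever its singularities.

\begin{theorem}\label{tThreefold}
For each $d\ge2$ there is a Steiner bundle $\cF$ on $\p4$ with
$$
\rk(\cF)=d^2+5d,\qquad c_1(\cF)=\binom d2
$$
having the following property. For every non--zero form $f$ of degree $d$ there is a symmetric morphism $\varphi_f\colon\cF(-1)\to\cF^\vee$ such that $\det(\varphi_f)=f^6$ up to a non--zero constant.

Moreover, $\varphi_f$ is an affine linear function of $f$, and $\coker(\varphi_f)$ is an $h$--instanton bundle of rank $6$ and quantum number $\binom d2$ on $X=\{f=0\}$.
\end{theorem}

In Section \ref{sSize} we count parameters and obtain a lower bound which is valid for all ranks.

\begin{theorem}\label{tSize}
If $X\subseteq\p{n+1}$ is a general hypersurface of degree $d\ge2$, then the size $\rho$ of each Steiner representation of $X$ satisfies
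$$
\rho>\frac23\sqrt{\frac1{n+2}\binom{d+n+1}{n+1}} .
$$
\end{theorem}

The two bounds have the same order when $n=3$. Thus the problem of minimizing the size is solved for threefolds, up to an absolute constant.

\begin{corollary}\label{cThreefold}
The minimal size $\rho(d)$ of a Steiner representation of the general hypersurface of degree $d\ge2$ in $\p4$ satisfies
$$
\frac{d^2}{17}<\rho(d)\le d^2+5d .
$$
\end{corollary}

The optimal order is attained with $r=6$, whereas every linear representation of the general threefold has $r>d/11$ (see Remark \ref{rLinear}).

The instanton bundle of Theorem \ref{tThreefold} is the restriction of a bundle on $\p4$. In Section \ref{sRank} we show that $n=3$ is the largest dimension where this can happen, and that the rank must increase with $n$. No hypothesis is made on the quantum number.

\begin{theorem}\label{tRank}
Let $X\subseteq\p{n+1}$ with $n\ge4$ be a smooth hypersurface of degree $d\ge2$, and let $\cE$ be an $h$--instanton bundle of rank $r$ on $X$.
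\begin{enumerate}
\item $\cE$ is not the restriction of a vector bundle on $\p{n+1}$, and $r\ge\lfloor n/2\rfloor$.
\item If $X$ is very general and $d$ is larger than a constant depending only on $n$, then $r\ge2\lfloor n/2\rfloor$.
\end{enumerate}
\end{theorem}

For Ulrich bundles, a bound of the same strength as (2), with no need for large $d$, is due to Lopez, Raychaudhury and Takahashi \cite{L--R--T}. Divisibility conditions which are exponential in $n$ for fixed $d$ are proved in \cite{D--R--V}.

In \cite[Question 6.4]{An--Ca2} it is asked which smooth hypersurfaces in $\p4$ and $\p5$ are Steiner pfaffian. Section \ref{sPfaffian} deals with $\p5$ and all the larger spaces. Set
$$
\delta(d,k):=\frac{d^2(d^2-1)(4d^2-1)}{180}+\frac{d(d^2-4)}3\,k-k^2,
$$
and let $\fD$ be the set of integers $d\ge2$ such that $5(d^4-5d^2+9)$ is a square. The set $\fD$ is finite by Siegel's theorem, and its elements up to $1000$ are $2$, $3$, $6$, $11$.

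\begin{theorem}\label{tPfaffian}
Let $X\subseteq\p{n+1}$ be a smooth hypersurface of degree $d\ge2$. Assume that $X$ has a Steiner pfaffian representation with quantum number $k$ and cokernel $\cE$. Then $n\le5$ and the following assertions hold.
\begin{enumerate}
\item If $n=4$, then the intersection matrix of $h^2$ and $c_2(\cE)$ has determinant $\delta(d,k)\ge0$. In particular $k<d^3/2$.
\item If $n=5$, then $\delta(d,k)=0$ and $d\in\fD$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cPfaffian}
Let $d\ge2$ and $d\notin\fD$. Then every smooth Steiner pfaffian hypersurface of degree $d$ in $\p5$ lies in the Noether--Lefschetz locus, and the general hypersurface of degree $d$ in $\p5$ is not Steiner pfaffian.
\end{corollary}

We do not decide whether the general threefold of degree $d\ge6$ is Steiner pfaffian, nor whether the rank can be bounded independently of $d$ when $n\ge4$.

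\section{Notation and first results}\label{sGeneral}

We work over $\bC$. We denote by $i\colon X\to\p{n+1}$ the inclusion and by $h$ the hyperplane class of $X$, and we write $\cE(t)$ for $\cE(th)$. A property holds for the \emph{general} (resp. \emph{very general}) hypersurface if it holds outside a finite (resp. countable) union of proper closed subsets of $\vert\cO_{\p{n+1}}(d)\vert$.

Following \cite{An--Ca1,An--Ca2}, a non--zero sheaf $\cE$ on $X$ is an \emph{$h$--instanton with quantum number $k$} if
\begin{gather*}
h^q\big(\cE(-q-1)\big)=0\quad(0\le q\le n-2),\qquad h^q\big(\cE(-q)\big)=0\quad(2\le q\le n),\\
h^1\big(\cE(-1)\big)=h^{n-1}\big(\cE(-n)\big)=k .
\end{gather*}
We use the following special case of \cite[Corollary 1.5]{An--Ca2}.

\begin{theorem}\label{tAC}
If $X$ is integral, then every $h$--instanton bundle on $X$ of rank $r$ and quantum number $k$ is the cokernel of a Steiner $r$--representation of $X$ with quantum number $k$.
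\end{theorem}

Let $\varphi$ be any Steiner $r$--representation of $X$, and set $\cE:=\coker(\varphi)$ and $m:=\rho+k=rd+3k$. We splice $\varphi$ with sequence \eqref{seqSteiner} for $\cG$, twisted by $-1$, and with the dual of sequence \eqref{seqSteiner} for $\cF$. The result is a complex
\begin{equation}\label{Complex}
\cC^\bullet\colon\quad \cO_{\p{n+1}}(-2)^{\oplus k}\longrightarrow\cO_{\p{n+1}}(-1)^{\oplus m}\overset{\Phi}{\longrightarrow}\cO_{\p{n+1}}^{\oplus m}\longrightarrow\cO_{\p{n+1}}(1)^{\oplus k},
\end{equation}
where $\cC^p$ is the term with twist $p$. Its only cohomology sheaf is $\cE$, in degree $0$. The matrix of linear forms $\Phi$ has the same rank as $\varphi$ at each point.

\begin{proposition}\label{pVanishing}
With the above notation, $h^q\big(\cE(t)\big)=0$ whenever $q\le n-2$ and $t\le-q-1$.

If $f$ annihilates $\cE$, then $\cE$ is an $h$--instanton sheaf on $X$ with quantum number $k$. If in addition $X$ is smooth, then $\cE$ is locally free of rank $r$.
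\end{proposition}
\begin{proof}
The space $H^q\big(\cE(t)\big)$ has a filtration whose quotients are subquotients of the spaces $H^{q-p}\big(\cC^p(t)\big)$ with $-2\le p\le1$. All of them vanish if $q\le n-2$ and $t\le-q-1$, and also if $2\le q\le n$ and $t=-q$. For $t=-1$ the only term of $\cC^\bullet(t)$ with non--zero cohomology is $\cC^1(-1)$, and for $t=-n$ it is $\cC^{-2}(-n)$. Hence $h^1\big(\cE(-1)\big)=h^{n-1}\big(\cE(-n)\big)=k$.

The non--zero stalks of $\cE$ have projective dimension one on $\p{n+1}$, hence depth $n$. Thus $\cE$ is locally free on $X$ when $X$ is smooth and $f\cE=0$. Its rank is then the order of vanishing of $\det(\varphi)$ along $X$.
\end{proof}

If $\varphi$ is skew--symmetric and $\pf(\varphi)=f$, then $f\varphi^{-1}$ is regular, because its local entries are submaximal pfaffians. Thus the cokernel of a Steiner pfaffian representation of a smooth $X$ is an $h$--instanton bundle of rank two.

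We also need two classical theorems.
\begin{itemize}
\item (Noether--Lefschetz.) If $X$ is very general, $n\ge4$ is even and $d\ge3$, then each algebraic class in $H^n(X,\bQ)$ is a multiple of $h^{n/2}$ (see \cite{Del}).
\item (Siegel.) If $g\in\mathbb Z[x]$ has degree at least $3$ and no multiple root, then $y^2=g(x)$ has finitely many integral solutions (see \cite[Theorem IX.4.3]{Sil}).
\end{itemize}

\section{Steiner representations of threefolds in $\p4$}\label{sThreefold}

We identify $\p2$ and $\p4$ with the spaces of binary quadratic and quartic forms, and we consider the multiplication map
$$
\pi\colon Y:=\p2\times\p2\longrightarrow\p4,\qquad (p,q)\longmapsto pq .
$$
It is finite of degree $6$, hence flat, and $\pi^*\cO_{\p4}(1)\cong\cO_Y(1,1)$. Therefore
$$
\cM:=\pi_*\cO_Y(0,d+1)
$$
is a vector bundle of rank $6$ on $\p4$. It is one of the bundles with supernatural cohomology constructed by Eisenbud and Schreyer in \cite{Ei--Sc}. What matters here is that it has both a short linear resolution and a self--duality.

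\begin{proposition}\label{pResolution}
Let $V:=H^0\big(\cM\big)$. Then $\dim(V)=\binom{d+3}2$ and there is an exact sequence
\begin{equation}\label{seqM}
0\longrightarrow\cS(-1)\overset{a}{\longrightarrow}V\otimes\cO_{\p4}\overset{e}{\longrightarrow}\cM\longrightarrow0,
\end{equation}
where $\cS$ is a Steiner bundle with $c_1(\cS)=\binom d2$. Moreover, the natural map
\begin{equation}\label{Multiplication}
V\otimes V\otimes H^0\big(\cO_{\p4}(1)\big)\longrightarrow H^0\big(\cM\otimes\cM(1)\big)
\end{equation}
is surjective.
\end{proposition}
\begin{proof}
We have $H^j\big(\cM(t)\big)=H^j\big(\cO_Y(t,t+d+1)\big)$. By the K\"unneth formula this space is non--zero exactly in the following cases:
$$
j=0,\ t\ge0;\qquad j=2,\ -d-1\le t\le-3;\qquad j=4,\ t\le-d-4 .
$$
The same formula gives $h^0\big(\cM\big)=\binom{d+3}2$ and $h^2\big(\cM(-3)\big)=\binom d2$.

Thus $\cM$ is $0$--regular, $H^1_*\big(\cM\big)=0$, and the module $H^0_*\big(\cM\big)$ vanishes in negative degrees. It follows that this module has regularity $0$, is generated in degree $0$ and has depth at least $3$. Its minimal free resolution is therefore linear, and has length at most $2$ by the Auslander--Buchsbaum formula. Sheafifying, we get
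$$
0\longrightarrow\cO_{\p4}(-2)^{\oplus k}\longrightarrow\cO_{\p4}(-1)^{\oplus b}\longrightarrow V\otimes\cO_{\p4}\overset{e}{\longrightarrow}\cM\longrightarrow0 .
$$
The twist by $-3$ shows that $k=h^2\big(\cM(-3)\big)=\binom d2$. The sheaf $\cS:=\ker(e)(1)$ is locally free, because $\cM$ is. It is Steiner, with presentation
\begin{equation}\label{seqS}
0\longrightarrow\cO_{\p4}(-1)^{\oplus k}\longrightarrow\cO_{\p4}^{\oplus b}\longrightarrow\cS\longrightarrow0 .
\end{equation}

The map \eqref{Multiplication} factors through $V\otimes H^0\big(\cM(1)\big)$. The first factor is surjective because $H^0_*\big(\cM\big)$ is generated by $V$. By sequence \eqref{seqM} tensored with $\cM(1)$, the cokernel of the second factor embeds in $H^1\big(\cS\otimes\cM\big)$. This space vanishes by sequence \eqref{seqS} tensored with $\cM$, since $H^1\big(\cM\big)=H^2\big(\cM(-1)\big)=0$.
\end{proof}

\begin{proposition}\label{pPairing}
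There is a symmetric perfect pairing $\cM\otimes\cM\to\cO_{\p4}(d-1)$.
\end{proposition}
\begin{proof}
The relative canonical bundle of $\pi$ is $\omega_\pi\cong\cO_Y(2,2)$. The differential of $\pi$ at $(p,q)$ is induced by $(p',q')\mapsto p'q+pq'$, and it is bijective exactly when $p$ and $q$ are coprime. Hence the jacobian of $\pi$, which is a section of $\omega_\pi$, is a constant multiple of the resultant $\Res(p,q)$, an irreducible form of bidegree $(2,2)$. We choose the isomorphism $\omega_\pi\cong\cO_Y(2,2)$ so that the constant is $1$. Outside the branch locus, the trace map $\pi_*\omega_\pi\to\cO_{\p4}$ sends a section $\sigma$ to the sum of $\sigma/\Res$ over the fibres.

Since
$$
\cO_Y(0,d+1)\otimes\cO_Y(d+1,0)\cong\omega_\pi\otimes\pi^*\cO_{\p4}(d-1),
$$
duality for the finite flat morphism $\pi$ shows that the trace induces a perfect pairing between $\cM$ and $\pi_*\cO_Y(d+1,0)$ with values in $\cO_{\p4}(d-1)$. The involution $(p,q)\mapsto(q,p)$ commutes with $\pi$, hence it identifies the latter bundle with $\cM$.

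Let $s,t$ be local sections of $\cM$, regarded as bihomogeneous functions of $(p,q)$. At a quartic $x$ with distinct roots the resulting pairing is
$$
\langle s,t\rangle(x)=\sum_{pq=x}\frac{s(p,q)\,t(q,p)}{\Res(p,q)},
$$
with one summand for each of the six points of the fibre. It is symmetric because $\Res(q,p)=\Res(p,q)$ for forms of degree two.
\end{proof}

We now insert $f$ between the resolution of $\cM$ and its dual. The morphism below has the block shape used for affine determinantal representations in \cite{B--D--D--H--P}.

\medbreak
\noindent{\it Proof of Theorem \ref{tThreefold}.}
The inverse of the pairing in Proposition \ref{pPairing} is a symmetric section $\beta$ of $\cM\otimes\cM(1-d)$, which we regard as an isomorphism $\cM^\vee(-1)\to\cM(-d)$. Thus $f\beta$ is a symmetric element of $H^0\big(\cM\otimes\cM(1)\big)$.

The map \eqref{Multiplication} is surjective and commutes with the exchange of the two factors. Hence $f\beta$ is the image of a symmetric matrix of linear forms
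$$
C_f\colon V^\vee\otimes\cO_{\p4}(-1)\longrightarrow V\otimes\cO_{\p4},
$$
that is, $e\circ C_f\circ e^\vee=f\beta$. Here and below we omit twists from the names of morphisms. By lifting a basis of the space of forms of degree $d$, we may assume that $C_f$ is linear in $f$.

Set $\cF:=\cS\oplus(V^\vee\otimes\cO_{\p4})$. It is a Steiner bundle with $c_1(\cF)=\binom d2$ and
$$
\rk(\cF)=2\binom{d+3}2-6=d^2+5d .
$$
We define the symmetric morphism
$$
\varphi_f:=\begin{pmatrix}0&a^\vee\\ a&C_f\end{pmatrix}\colon\ \cS(-1)\oplus\big(V^\vee\otimes\cO_{\p4}(-1)\big)\longrightarrow\cS^\vee\oplus\big(V\otimes\cO_{\p4}\big).
$$
By sequence \eqref{seqM} and its dual, $a$ is injective with cokernel $\cM$, and $a^\vee$ is surjective with kernel $\cM^\vee(-1)$. Thus $\varphi_f$ maps each term of the filtration
$$
\cS(-1)\ \subseteq\ \cS(-1)\oplus\cM^\vee(-1)\ \subseteq\ \cF(-1)
$$
into the corresponding term of the filtration
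$$
a\big(\cS(-1)\big)\ \subseteq\ V\otimes\cO_{\p4}\ \subseteq\ \cF^\vee .
$$
Both are filtrations by subbundles. The induced maps on the first and on the third quotients are isomorphisms, and the one on the second quotients is
$$
e\circ C_f\circ e^\vee=f\beta\colon\cM^\vee(-1)\longrightarrow\cM .
$$
Since $\beta$ is an isomorphism of bundles of rank $6$, we conclude that $\det(\varphi_f)$ is a non--zero constant multiple of $f^6$ and that $\coker(\varphi_f)\cong\cM\otimes\cO_X$. This sheaf is locally free of rank $6$ on $X$. It is an $h$--instanton with quantum number $\binom d2$ by Proposition \ref{pVanishing}.
\qed
\medbreak

\begin{remark}
For the multiplication map $\p1\times\p1\to\p2$ and the line bundle $\cO(0,d)$, the resultant is antisymmetric and the linear resolution has length one. The same construction then writes every ternary form as a linear pfaffian, by means of the rank two bundles on $\p2$ appearing in \cite{E--S--W}. Theorem \ref{tThreefold} is the next case of this pattern, and its resolution of length two is exactly what a Steiner representation can accommodate.
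\end{remark}

\section{The size of Steiner representations of general hypersurfaces}\label{sSize}

For linear representations the count of parameters is classical (e.g. see \cite{Bea}). In the Steiner case we apply it to the middle map of complex \eqref{Complex}.

\medbreak
\noindent{\it Proof of Theorem \ref{tSize}.}
Fix integers $1\le\rho\le m$. Consider the pairs $([\Phi],X)$, where $\Phi$ is a non--zero $m\times m$ matrix of linear forms and $X$ is a reduced hypersurface of degree $d$ whose points are exactly those where $\rk(\Phi)<\rho$. These pairs form a constructible set $Z_{m,\rho}$. Since $[\Phi]$ determines $X$, we have $\dim(Z_{m,\rho})\le(n+2)m^2-1$.

If $(n+2)m^2<\binom{d+n+1}{n+1}$, then $Z_{m,\rho}$ does not dominate $\vert\cO_{\p{n+1}}(d)\vert$. Only finitely many pairs $(m,\rho)$ satisfy this inequality, so the general $X$ lies in none of the corresponding images.

A Steiner representation of $X$ of size $\rho$ and quantum number $k$ gives, through complex \eqref{Complex}, a point of $Z_{\rho+k,\rho}$ over $X$. Hence
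\begin{equation}\label{Count}
(n+2)(\rho+k)^2\ge\binom{d+n+1}{n+1}
\end{equation}
when $X$ is general. Finally, $\rho=rd+2k$ implies $\rho+k<3\rho/2$.
\qed
\medbreak

\noindent{\it Proof of Corollary \ref{cThreefold}.}
The upper bound is Theorem \ref{tThreefold}. Since $\binom{d+4}4>d^4/24$, Theorem \ref{tSize} gives $\rho(d)>2d^2/(3\sqrt{120})>d^2/17$.
\qed
\medbreak

\begin{remark}\label{rLinear}
For $n=3$ and $k=0$, inequality \eqref{Count} gives $rd>d^2/\sqrt{120}$, whence $r>d/11$.
\end{remark}

\section{The rank of instanton bundles in higher dimension}\label{sRank}

In this section $X$ is smooth, $n\ge4$, and $\cE$ is an $h$--instanton bundle on $X$ of rank $r$ and quantum number $k$. By Theorem \ref{tAC}, the sheaf $i_*\cE$ is quasi--isomorphic to a complex of the form \eqref{Complex}.

The cohomology sheaves of $Li^*i_*\cE$ are $\cE$ in degree $0$ and $\cE(-d)$ in degree $-1$. Thus there is a distinguished triangle
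\begin{equation}\label{Triangle}
Li^*i_*\cE\longrightarrow\cE\overset{\alpha}{\longrightarrow}\cE(-d)[2]\longrightarrow Li^*i_*\cE[1].
\end{equation}
The class $\alpha\in H^2\big(\sEnd(\cE)(-d)\big)$ is the sheaf version of Eisenbud's operator \cite{Eis}. It was used in the study of aCM bundles on hypersurfaces in \cite{MK--R--R}. We compare two estimates for its Yoneda powers $\alpha^j\in H^{2j}\big(\sEnd(\cE)(-jd)\big)$.

\begin{proposition}\label{pPowers}
If $0\le2j\le n-2$, then $\alpha^j\ne0$. If $2r<n$, then $\alpha^r=0$.
\end{proposition}
\begin{proof}
We prove the first assertion by induction on $j$, the case $j=0$ being clear. Let $2\le 2j\le n-2$. Applying $\Hom\big(\cdot,\cE(-jd)[2j]\big)$ to triangle \eqref{Triangle} and using adjunction, we obtain the exact sequence
\begin{align*}
\Ext^{2j-1}_{\p{n+1}}\big(i_*\cE,i_*\cE(-jd)\big)&\longrightarrow\Ext_X^{2j-2}\big(\cE,\cE(-(j-1)d)\big)\\
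&\longrightarrow\Ext_X^{2j}\big(\cE,\cE(-jd)\big),
\end{align*}
whose last map sends $\alpha^{j-1}$ to $\alpha^j$. It suffices to show that the first space vanishes. By complex \eqref{Complex}, this follows from the vanishing of the spaces
$$
H^{2j-1+p}\big(\cE(-jd-p)\big),\qquad -2\le p\le1 .
$$
Set $q:=2j-1+p$. Then $q\le2j\le n-2$, and $-jd-p\le-2j-p=-q-1$ because $d\ge2$. So Proposition \ref{pVanishing} applies.

For the second assertion we polarize the Cayley--Hamilton theorem (see \cite{Pro}). For $r\times r$ matrices $A_1,\dots,A_r$, the sum $\sum_\sigma A_{\sigma(1)}\cdots A_{\sigma(r)}$ over all the permutations is a universal linear combination of multilinear expressions of the following form: a monomial in the $A_l$, possibly empty, multiplied by at least one trace of a non--empty monomial. This is an equality of morphisms $\sEnd(\cE)^{\otimes r}\to\sEnd(\cE)$.

We evaluate it on the cup product of $r$ copies of $\alpha$. This class is invariant under permutations of the factors, since $\alpha$ has even degree. Hence $r!\,\alpha^r$ is a linear combination of products, each containing a factor
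$$
\tr(\alpha^l)\in H^{2l}\big(\cO_X(-ld)\big),\qquad 1\le l\le r .
$$
These groups are zero if $2r<n$, because $X$ is a hypersurface.
\end{proof}

We next compute the Chern character of $\cE$, as is done for Ulrich bundles in \cite{L--R--T}. Let $\widetilde\cE$ be the formal twist of $\cE$ by $-(d-1)h/2$, so that
$$
\ch(\widetilde\cE)=\ch(\cE)e^{-(d-1)h/2}\in H^*(X,\bQ).
$$
It has $r$ Chern roots, hence $c_l(\widetilde\cE)=0$ for $l>r$. We set $\kappa:=k/d$. We denote by $\gamma$ the primitive part of $\ch_{n/2}(\cE)$ when $n$ is even, and we put $\gamma:=0$ when $n$ is odd.

\begin{proposition}\label{pChern}
We have
\begin{equation}\label{Character}
\ch(\widetilde\cE)=\frac{d\sinh(h/2)}{\sinh(dh/2)}\big(r-4\kappa\sinh^2(h/2)\big)+\gamma .
\end{equation}
If $r\le3$ and $n=4$, then $\gamma^2=-d\,P_r(\kappa)$. If $r\le3$ and $n=5$, then $P_r(\kappa)=0$. Here
$$
P_r(\kappa):=\Big(\kappa+\frac{r(d^2-1)}{24}\Big)^2-\frac{d^2-3}2\,\kappa-\frac{r(d^2-1)(7d^2-3)}{480}.
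$$
\end{proposition}
\begin{proof}
Let $H$ be the hyperplane class of $\p{n+1}$. Complex \eqref{Complex} and the equality $m=rd+3k$ give
\begin{align*}
\ch(i_*\cE)&=m(1-e^{-H})+k(e^{-2H}-e^H)\\
&=2e^{-H/2}\sinh(H/2)\big(rd-4k\sinh^2(H/2)\big).
\end{align*}
By the Lefschetz theorem $\ch(\cE)=B(h)+\gamma$ for some polynomial $B$. We have $h\gamma=0$ and $i_*\gamma=0$. Thus the Grothendieck--Riemann--Roch theorem gives
$$
\ch(i_*\cE)=B(H)(1-e^{-dH}).
$$
The two expressions determine $B(H)$ modulo $H^{n+1}$, and equality \eqref{Character} follows.

The first summand in \eqref{Character} is an even series $r+\sum_{j\ge1}a_jh^{2j}$, with
\begin{equation}\label{Coefficients}
a_1=-\kappa-\frac{r(d^2-1)}{24},\qquad a_2=\frac{d^2-3}{24}\,\kappa+\frac{r(d^2-1)(7d^2-3)}{5760}.
\end{equation}
In particular $P_r(\kappa)=a_1^2-12a_2$. Let $n=4,5$. Then $\ch_1(\widetilde\cE)=\ch_3(\widetilde\cE)=0$, and Newton's identities give
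$$
2c_4(\widetilde\cE)=\ch_2(\widetilde\cE)^2-12\ch_4(\widetilde\cE)=P_r(\kappa)h^4+\gamma^2 .
$$
The left hand side is zero when $r\le3$.
\end{proof}

Explicitly,
\begin{equation}\label{Polynomials}
\begin{aligned}
P_2(\kappa)&=\kappa^2-\frac{d^2-4}3\,\kappa-\frac{(d^2-1)(4d^2-1)}{180},\\
P_3(\kappa)&=\kappa^2-\frac{d^2-5}4\,\kappa-\frac{(d^2-1)(9d^2-1)}{320},
\end{aligned}
\end{equation}
and the discriminants of these polynomials are respectively
\begin{equation}\label{Discriminants}
\frac{d^4-5d^2+9}5,\qquad\frac{7d^4-30d^2+63}{40}.
\end{equation}

\medbreak
\noindent{\it Proof of Theorem \ref{tRank}.}
Assume that $\cE\cong i^*\cA$ for a vector bundle $\cA$ on $\p{n+1}$. Then $i_*\cE$ is resolved by $f\colon\cA(-d)\to\cA$, and this map restricts to zero on $X$. Hence triangle \eqref{Triangle} splits and $\alpha=0$, which contradicts Proposition \ref{pPowers} because $n\ge4$. If $r<\lfloor n/2\rfloor$, then $2r\le n-2$, and the two assertions of Proposition \ref{pPowers} contradict each other. This proves (1).

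Now let $X$ be very general and $d\ge3$, so that $\gamma=0$ by the Noether--Lefschetz theorem. Set $s:=\lfloor n/2\rfloor$ and assume $r<2s$. We have to bound $d$ in terms of $n$.

Let $n=4,5$. Then $r=2,3$ by (1), and Proposition \ref{pChern} shows that $P_r$ has the rational root $\kappa$. By \eqref{Discriminants}, one of the integers
$$
5(d^4-5d^2+9),\qquad 10(7d^4-30d^2+63)
$$
is a square. Neither quartic has a multiple root, so $d$ is bounded by Siegel's theorem.

Let $n\ge6$. All the implied constants below depend only on $n$. Set $u:=-a_1$. By \eqref{Coefficients} we have $u\ge\kappa$ and $u\ge d^2/32$. The coefficient of $h^{2j}$ in $d\sinh(h/2)/\sinh(dh/2)$ is a polynomial of degree at most $2j$ in $d$. Since $r<n$, it follows that
$$
a_j=O\big(d^{2j}+\kappa d^{2j-2}\big)=O\big(ud^{2j-2}\big),\qquad 1\le j\le s .
$$
The total Chern class of $\widetilde\cE$ is $\exp\big(-\sum_{j\ge1}(2j-1)!\,a_jh^{2j}\big)$. Its coefficient of $h^{2s}$ vanishes, because $r<2s\le n$. This coefficient is the sum of $u^s/s!$ and of a fixed linear combination of the products $a_{j_1}\cdots a_{j_l}$ with $j_1+\dots+j_l=s$ and $l<s$. Each such product is $O(u^ld^{2s-2l})$. Dividing by $d^{2s}$ we obtain
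$$
\Big(\frac u{d^2}\Big)^s=O\Big(\sum_{l=1}^{s-1}\Big(\frac u{d^2}\Big)^l\Big).
$$
Hence $u=O(d^2)$ and $k\le du=O(d^3)$. By Theorem \ref{tAC}, $X$ has a Steiner representation of size $rd+2k=O(d^3)$. Since $(n+1)/2>3$, Theorem \ref{tSize} bounds $d$.
\qed
\medbreak

\section{Steiner pfaffian hypersurfaces of dimension at least four}\label{sPfaffian}

We now specialize the previous section to $r=2$. By \eqref{Polynomials} we have
$$
\delta(d,k)=-d^2P_2(k/d).
$$
Thus \eqref{Discriminants} shows that $\delta(d,k)$ can vanish for an integer $k$ only if $d\in\fD$.

\medbreak
\noindent{\it Proof of Theorem \ref{tPfaffian}.}
We may assume $n\ge4$. As noticed in Section \ref{sGeneral}, $\cE$ is an $h$--instanton bundle of rank two, so $n\le5$ by Theorem \ref{tRank}. If $n=5$, then $P_2(\kappa)=0$ by Proposition \ref{pChern}, and (2) follows.

Let $n=4$. Since $c_1(\cE)$ is a multiple of $h$, the primitive part of $c_2(\cE)$ is $-\gamma$. Hence the intersection matrix of $h^2$ and $c_2(\cE)$ has determinant $d\gamma^2$, which equals $\delta(d,k)$ by Proposition \ref{pChern}. The Hodge--Riemann relations give $\gamma^2\ge0$, i.e. $P_2(\kappa)\le0$. Therefore
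$$
\kappa\le\frac{d^2-4}6+\sqrt{\frac{d^4-5d^2+9}{20}}<\frac{d^2}2,
$$
which completes the proof of (1).
\qed
\medbreak

\noindent{\it Proof of Corollary \ref{cPfaffian}.}
Let $X\subseteq\p5$ be smooth and Steiner pfaffian. Since $d\notin\fD$, we have $d\gamma^2=\delta(d,k)\ne0$. Thus $\gamma$ is a non--zero primitive algebraic class, i.e. $X$ lies in the Noether--Lefschetz locus. Since $2\in\fD$, we have $d\ge3$, so the very general $X$ is not Steiner pfaffian.

For fixed $k$, a Steiner pfaffian representation is described by two matrices of linear forms of fixed size: the presentation \eqref{seqSteiner} of $\cF$ and the matrix $\Phi$ of complex \eqref{Complex}. Hence the smooth hypersurfaces admitting one form a constructible set. By Theorem \ref{tPfaffian} only finitely many values of $k$ occur. So the smooth Steiner pfaffian fourfolds of degree $d$ form a constructible set which misses the very general point, and such a set is not dense.
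\qed
\medbreak

\begin{example}
For cubic fourfolds we have $\delta(3,k)=14+5k-k^2$. The values $14$ and $18$ for $k=0,1$ agree with the divisors $\cC_{14}$ and $\cC_{18}$ in \cite[Example 7.2]{An--Ca2}. See \cite{C--F--G} for the geometry of rank two instantons on special cubic fourfolds.

For quadrics we have $\delta(2,k)=1-k^2$. The root $k=1$ is realized by the Cayley bundle on the quadric in $\p6$ (see \cite{Ott} and \cite[Example 7.1]{An--Ca2}). Thus the bound $n\le5$ in Theorem \ref{tPfaffian} is sharp.
\end{example}

\begin{remark}
We have $d\in\fD$ if and only if $x:=2d^2-5$ satisfies $x^2-20z^2=-11$ for some integer $z$. The positive solutions of this Pell equation are obtained by multiplying $\pm3+\sqrt{20}$ by powers of $9+2\sqrt{20}$. Those with $x<2\cdot10^6$ have
$$
x=3,\ 13,\ 67,\ 237,\ 1203,\ 4253,\ 21587,\ 76317,\ 387363,\ 1369453,
$$
and only the first four are of the form $2d^2-5$. Thus the solutions of $\delta(d,k)=0$ with $2\le d\le1000$ and $k\ge0$ are
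$$
(d,k)=(2,1),\ (3,7),\ (6,77),\ (11,506).
$$
We have not determined whether $\fD$ has further elements.
\end{remark}

We close with the two problems left open in the introduction.

\begin{question}
Can the exponent $6$ in Theorem \ref{tThreefold} be lowered for the general threefold of degree $d\ge6$, possibly at the cost of a larger size? In particular, is such a threefold Steiner pfaffian?
\end{question}

\begin{question}
Let $n\ge4$. Does the minimal rank of a Steiner representation of the very general hypersurface of degree $d$ in $\p{n+1}$ tend to infinity with $d$?
\end{question}

\end{document}
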